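\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\UH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}\par\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The logarithmic derivative of univalent functions]{Growth and valence problems for the logarithmic derivative of univalent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Biernacki's bound for the mean square of the logarithmic derivative of a univalent function has the correct order, and that this order is attained by a function convex in one direction. We also determine the maximal size of the tails in Milin's lemma: the logarithmic coefficients satisfy $\max\sum_{m<k\le n}k|\gamma_k|^2=\log n-\frac34\log m+o(\log n)$ as $n/m\to\infty$. Finally, we disprove the conjecture of Danikas and Ruscheweyh by constructing a close-to-convex function $f$ for which the primitive of $zf'(z)/f(z)$ takes one value infinitely often.
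\end{abstract}

\maketitle

\section{Introduction}

Let $\cS$ be the class of univalent functions $f(z)=z+a_2z^2+\cdots$ in the unit disc $\D$. The {\sl logarithmic coefficients} $\gamma_k$ of $f\in\cS$ are given by
\[
\log\frac{f(z)}z=2\sum_{k\ge1}\gamma_kz^k,\qquad\text{so that}\qquad H_f(z):=\frac{zf'(z)}{f(z)}=1+2\sum_{k\ge1}k\gamma_kz^k .
\]
They have been central to the theory since the work of Milin \cite{Mi}, and de Branges \cite{dB} proved the Bieberbach conjecture by means of an inequality for them. For the Koebe function $\gamma_k=1/k$. By Milin's lemma, no function in $\cS$ does much better on average: $\sum_{k\le n}k|\gamma_k|^2\le\log n+O(1)$. Background can be found in \cite[Chapter~5]{Du}.

The function $H_f$ itself is less well understood. Put
\[
I_p(r,f):=\frac1{2\pi}\int_0^{2\pi}|H_f(re^{i\theta})|^p\,d\theta .
\]
In 1946 Biernacki \cite{Bi} proved that every $f\in\cS$ satisfies
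\begin{equation}\label{EQ_Bier}
I_2(r,f)=O\Big(\frac1{1-r}\log\frac1{1-r}\Big),\qquad r\to1 .
\end{equation}
The logarithm is not needed for starlike functions or for functions of maximal growth; see \cite{DL,Du}. In 1980 Hayman \cite{Ha} showed that it cannot be dropped in general. His univalent example has $(1-r)I_2(r,f)\ne o\big(\log\log\frac1{1-r}\big)$, and we know of no better lower bound.

For close-to-convex functions, the work we know of concerns individual coefficients. Girela \cite{Gi} showed that $|\gamma_n|\le1/n$ fails in this class. Recently Allu \cite{Al} proved that the maximum of $|\gamma_n|$ over close-to-convex functions with argument zero has order $(\log n)/n$. One coefficient of this size contributes only $\log^2n$ to $I_2$, so these results do not decide whether \eqref{EQ_Bier} is sharp.

In this paper we close the gap in \eqref{EQ_Bier} and settle a second problem about $H_f$. All our examples belong to the compact class
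\[
\cC:=\big\{f\in\cS:\ \Re\big(e^{i\alpha}(1-z)^2f'(z)\big)\ge0\text{ in }\D\text{ for some real }\alpha\big\}.
\]
Its elements are close-to-convex, and their images are convex in one direction. Along with \eqref{EQ_Bier}, every $f\in\cS$ satisfies, for $p\ge2$,
\begin{equation}\label{EQ_upper}
\begin{gathered}
I_p(r,f)=O\Big(\frac1{(1-r)^{p-1}}\log\frac1{1-r}\Big),\\
\sum_{k\le n}k^2|\gamma_k|^2=O(n\log n),\qquad\sum_{k\le n}k|\gamma_k|=O\big(n\sqrt{\log n}\,\big).
\end{gathered}
\end{equation}
The main theorem says that a single function attains all of these orders.

\begin{theorem}\label{TH_main}
There exists $f\in\cC$ with the following properties:
\begin{itemize}
\item[(A)] $\displaystyle\limsup_{r\to1}\frac{(1-r)^{p-1}I_p(r,f)}{\log\frac1{1-r}}>0$ for every $p\ge2$;
\item[(B)] $\displaystyle\limsup_{n\to\infty}\frac1{n\log n}\sum_{k\le n}k^2|\gamma_k|^2>0$;
\item[(C)] $\displaystyle\limsup_{n\to\infty}\frac1{n\sqrt{\log n}}\sum_{k\le n}k|\gamma_k|>0$.
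\end{itemize}
\end{theorem}

The reason is that a fixed proportion of the sum in Milin's lemma can come from indices comparable to $n$. The next result finds the limiting proportion, which is one quarter.

\begin{theorem}\label{TH_tail}
Let $1\le m<n$ be integers. As $n/m\to\infty$,
\[
\max_{f\in\cS}\sum_{m<k\le n}k|\gamma_k|^2=\log n-\frac34\log m+o(\log n).
\]
The same formula holds with $\cC$ in place of $\cS$.
\end{theorem}

\noindent For the Koebe function the sum is $\log n-\log m+O(1)$. Both theorems are proved in Section~\ref{SEC_proofs}. They rest on Theorem~\ref{TH_strips}, which attaches about $\log n$ parallel strips to a given domain so that each strip passes the origin at points whose preimages lie at distance about $1/n$ from $\partial\D$.

The second problem concerns the transform
\[
h_f(z):=\int_0^z\frac{tf'(t)}{f(t)}\,dt .
\]
Danikas and Ruscheweyh \cite{DR} conjectured in 1999 that $h_f\in\cS$ for every $f\in\cS$. For spirallike $f$ this follows from the Noshiro--Warschawski theorem. Roth \cite{Ro} obtained the sharp $H^2$ bound for $h_f$, and Ponnusamy and Sugawa \cite[\S4]{PS} record the conjecture as open. In Section~\ref{SEC_DR} we use parallel strips again to show that it fails in a strong sense.

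\begin{theorem}\label{TH_DR}
There exists $f\in\cC$ such that $h_f$ takes some value at infinitely many points of $\D$. Such functions exist in every neighbourhood of $z/(1-z)$ in the topology of locally uniform convergence.
\end{theorem}

\noindent Section~\ref{SEC_rem} contains polynomial counterexamples and comments on the scope of the results. The proofs use only textbook facts about $\cS$.

\section{Preliminaries}

We write $\log$ for the principal branch. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Logarithmic area}
For $f\in\cS$ and $0\le r<1$ let $A(r):=\sum_{k\ge1}k|\gamma_k|^2r^{2k}$. By Parseval's identity, for $0<\rho<r<1$,
\begin{equation}\label{EQ_area}
\iint_{\rho<|z|<r}\Big|\frac{f'}{f}\Big|^2\,dx\,dy=2\pi\log\frac r\rho+4\pi\big(A(r)-A(\rho)\big).
\end{equation}
The following lemma combines the classical logarithmic area inequality (cf.~\cite{Bi,Mi}) with the distortion theorem.

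\begin{lemma}\label{LM_area}
For $f\in\cS$ and $0\le\rho\le r<1$,
\[
A(r)-A(\rho)\le\log\frac1{1-r}-\frac34\log\frac1{1-\rho^2}.
\]
\end{lemma}

\begin{proof}
We may assume $r>0$. Let $M:=\max_{|z|=r}|f(z)|$. The function $f$ maps $\{\varepsilon<|z|<r\}$ injectively into the annulus $\{\min_{|z|=\varepsilon}|f(z)|\le|w|\le M\}$. Integrating $|w|^{-2}$ over this annulus, using \eqref{EQ_area} and letting $\varepsilon\to0$, we get $A(r)\le\frac12\log(M/r)$.

Put $\ell:=\log\frac1{1-\rho^2}=\sum_k\rho^{2k}/k$. On $|z|=\rho^2$ the Cauchy--Schwarz inequality gives
\[
\log|f(z)/z|\le2\sum_k|\gamma_k|\rho^{2k}\le2\sqrt{A(\rho)\ell}\le2A(\rho)+\ell/2 .
\]
The distortion estimate
\begin{equation}\label{EQ_dist}
|H_f(z)|\le\frac{1+|z|}{1-|z|}
\end{equation}
yields $\frac{\partial}{\partial t}\log(|f(te^{i\theta})|/t)\le2/(1-t)$. Integrating from $\rho^2$ to $r$, we obtain
\[
\tfrac12\log(M/r)\le A(\rho)+\frac\ell4+\log\frac1{1-r}-\ell .\qedhere
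\]
\end{proof}

With $\rho=0$ the lemma gives $A(r)\le\log\frac1{1-r}$. Take $r=1-\frac1{2n}$ for the first inequality below, and use $kt^k\le1/(1-t)$ with $t=\sqrt r$ for the second:
\begin{equation}\label{EQ_two}
\sum_{k\le n}k|\gamma_k|^2\le4\log2n,\qquad\sum_{k\ge1}k^2|\gamma_k|^2r^k\le\frac C{1-r}\log\frac e{1-r}.
\end{equation}
Together with \eqref{EQ_dist} and the Cauchy--Schwarz inequality, these imply \eqref{EQ_Bier} and \eqref{EQ_upper}.

\subsection{Passing to the half-plane}
Let $\UH:=\{\zeta:\Im\zeta>0\}$ and $z(\zeta):=(\zeta-i)/(\zeta+i)$. Then
\begin{equation}\label{EQ_cayley}
\frac{z'(\zeta)}{z(\zeta)}=\frac{2i}{\zeta^2+1},\qquad z(\cot u)=e^{-2iu}.
\end{equation}

\begin{definition}
We denote by $\cF$ the set of holomorphic functions $F$ in $\UH$ with $F(i)=0$, $F'(i)\neq0$ and $\Im F'\ge0$. We denote by $\cR$ the set of those $F\in\cF$ for which $F'$ is rational and $F'(\infty)$ is a negative real number.
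\end{definition}

If $F\in\cF$, then either $\Im F'>0$ or $F'$ is a non-zero constant. Hence $F$ is univalent by the Noshiro--Warschawski theorem. The function $f$ {\sl associated with} $F$ is defined by
\[
f(z(\zeta)):=\frac{F(\zeta)}{2iF'(i)}.
\]
It satisfies $(1-z)^2f'(z)=F'(\zeta)/F'(i)$, so $f\in\cC$. Moreover,
\begin{equation}\label{EQ_H}
H_f(z(\zeta))=\frac{\zeta^2+1}{2i}\,\frac{F'(\zeta)}{F(\zeta)}.
\end{equation}
For example, $F(\zeta)=i-\zeta$ lies in $\cR$ and is associated with $z/(1-z)$.

\begin{remark}
The following picture explains the constructions but is not used in the proofs. A term $m/(x-\zeta)$ in $F'$, with $m>0$ and $x$ real, produces a horizontal strip of width $\pi m$ in $F(\UH)$. The point $x$ is then a repelling boundary regular fixed point of the semigroup $\zeta\mapsto F^{-1}(F(\zeta)-t)$. For this correspondence between strips and fixed points see \cite{CD}. Allu's examples \cite{Al} also come from atomic Herglotz measures, with atoms at spacing about $1/n$. Our atoms form lacunary sequences, and their masses are tuned individually.
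\end{remark}

\section{Attaching strips}\label{SEC_strips}

Define an absolutely summable sequence $(\beta_d)_{d\in\mathbb Z}$ by $\beta_0:=1$ and
\[
\beta_d:=2^{-d}\big(\log(2^d-1)-i\pi\big),\qquad\beta_{-d}:=1+2^d\log(1-2^{-d})\qquad(d\ge1).
\]
Its sum is $\beta-i\pi$ for some real $\beta$. For $\sigma\in\UH$ put
\[
\psi(\sigma):=\frac1{\sigma\,(\log\sigma+\beta-2\pi i)}.
\]
The map $w=\log\sigma+\beta-2\pi i$ sends $\UH$ onto the strip $-2\pi<\Im w<-\pi$. Hence $\psi$ is holomorphic and zero-free, and
\begin{equation}\label{EQ_psi}
\iint_\UH|\psi|^2=\iint_{-2\pi<\Im w<-\pi}|w|^{-2}=\int_\pi^{2\pi}\frac\pi v\,dv=\pi\log2 .
\end{equation}
For $j\ge1$ set
\[
x_j:=2^j,\qquad\theta_j:=2\arctan2^{-j},\qquad z_j:=z(x_j)=e^{-i\theta_j}.
\]
Note that $\theta_j\ge2^{-j}$ and $\theta_j-\theta_{j+1}\ge c\,2^{-j}$.

\begin{theorem}\label{TH_strips}
Let $F_0\in\cR$ and $0<\delta<1/4$. For large real $\nu$ put
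\[
J^*_\nu:=\{j:\nu^{2\delta}\le2^j\le\nu^{1-2\delta}\}.
\]
There are functions $F_\nu\in\cR$ such that:
\begin{itemize}
\item[(i)] $F_\nu\to F_0$ locally uniformly in $\UH$ as $\nu\to\infty$;
\item[(ii)] $|F_\nu(\zeta)|\le C|\zeta|$ and $|F_\nu'(\zeta)|\le C$ for $\zeta\in\UH$ with $|\zeta|\ge\nu$, where $C$ depends only on $F_0$ and $\delta$;
\item[(iii)] if $f_\nu$ is associated either with $F_\nu$ or with $\widetilde F_\nu(\zeta):=F_\nu(\zeta)+(\zeta^2+1)/(2\nu)$, then
\[
\frac{2i}\nu\,H_{f_\nu}\big(z_je^{2i\sigma/\nu}\big)\longrightarrow\psi(\sigma)\qquad(\nu\to\infty),
\]
uniformly for $j\in J_\nu^*$ and $\sigma$ in compact subsets of $\UH$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $b:=-F_0'(\infty)>0$, so that $F_0(\zeta)=-b\zeta+O(\log|\zeta|)$ as $\zeta\to\infty$ in $\UH$. Constants may depend on $F_0$ and $\delta$. The argument has four steps.

\Step1{Choice of the masses.}
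Let $J:=\{j:\nu^\delta\le2^j\le\nu^{1-\delta}\}$ and $L_j:=\log(\nu/x_j)$. For $j\in J$ we have $\delta\log\nu\le L_j\le\log\nu$. Define $\mu_j>0$ recursively by
\begin{equation}\label{EQ_rec}
\mu_jL_j=b+\sum_{l\in J,\ l<j}\mu_l,\qquad j\in J .
\end{equation}
Then $\mu_{j+1}L_{j+1}=\mu_jL_j(1+1/L_j)$. Since $\#J\le2\log\nu$, we get $b\le\mu_jL_j\le be^{2/\delta}$. Consequently
\begin{equation}\label{EQ_mu}
\frac c{\log\nu}\le\mu_j\le\frac C{\log\nu},\qquad\sum_{j\in J}\mu_j\le C,\qquad\frac{\mu_{j+1}}{\mu_j}=\frac{L_j+1}{L_j-\log2}=1+O\Big(\frac1{\log\nu}\Big).
\end{equation}

\Step2{Definition of $F_\nu$ and proof of {\rm(i)} and {\rm(ii)}.}
Put
\[
G_j(\zeta):=-x_j\log\Big(1-\frac\zeta{x_j}\Big)-\zeta,\qquad F_\nu:=F_0+\sum_{j\in J}\mu_j\big(G_j-G_j(i)\big).
\]
The function $G_j'(\zeta)=\zeta/(x_j-\zeta)$ has positive imaginary part in $\UH$ and equals $-1$ at $\infty$. Thus $F_\nu\in\cR$ and $\widetilde F_\nu\in\cF$.

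For $|\zeta|\le x_j/2$ we have $|G_j'(\zeta)|\le2|\zeta|/x_j$. Since $x_j\ge\nu^\delta$, this and \eqref{EQ_mu} give (i), and also $\sum_j\mu_jG_j(i)=O(1)$. For $|\zeta|\ge2x_j$ we have $|G_j'(\zeta)|\le2$ and $|G_j(\zeta)|\le C|\zeta|$, which gives (ii).

\Step3{Let $s_j:=x_j^2/\nu$, and let $F$ be $F_\nu$ or $\widetilde F_\nu$. Then
\begin{equation}\label{EQ_local}
\frac{F(x_j+s_j\sigma)}{\mu_jx_j}\longrightarrow2\pi i-\beta-\log\sigma,
\end{equation}
uniformly for $j\in J^*_\nu$ and $\sigma$ in compact subsets of $\UH$.}
Write $\zeta=x_j+s_j\sigma$, and note that $s_j/x_j=e^{-L_j}\le\nu^{-2\delta}$. Since $1-\zeta/x_j=-\sigma e^{-L_j}$,
\[
G_j(\zeta)=x_j\big(L_j-\log\sigma+i\pi-\beta_0\big)+O(s_j).
\]
For $l\ne j$ we have $|G_l'|\le3$ on the segment $[x_j,\zeta]$. So $G_l(\zeta)$ differs by $O(s_j)$ from the boundary value of $G_l$ at $x_j$. Computing this value, we find
\[
G_l(\zeta)=\begin{cases}-x_j(1+\beta_{j-l})+O(s_j),&l<j,\\ -x_j\beta_{j-l}+O(s_j),&l>j.\end{cases}
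\]
Further, $F_0(\zeta)=-bx_j+O(s_j+\log x_j)$ and $(\zeta^2+1)/(2\nu)=O(s_j)$. Adding up, and using $\sum\mu_l\le C$, we obtain
\begin{multline*}
F(\zeta)=x_j\Big(\mu_jL_j-b-\sum_{l\in J,\ l<j}\mu_l\Big)+\mu_jx_j(i\pi-\log\sigma)\\
-x_j\sum_{l\in J}\mu_l\beta_{j-l}+O(s_j+\log x_j).
\end{multline*}
The first bracket vanishes by \eqref{EQ_rec}. The error term divided by $\mu_jx_j$ is $O(\nu^{-2\delta}\log^2\nu)$.

By \eqref{EQ_mu}, the ratios $\mu_l/\mu_j$ are bounded, and they tend to $1$ uniformly in $j$ when $l-j$ is fixed. Also $J$ contains every $l$ with $|l-j|\le\delta\log_2\nu$. Dominated convergence gives $\sum_{l\in J}(\mu_l/\mu_j)\beta_{j-l}\to\beta-i\pi$, uniformly in $j\in J_\nu^*$. This proves \eqref{EQ_local}.

\Step4{Proof of {\rm(iii)}.}
The limit in \eqref{EQ_local} has no zeros. Taking logarithmic derivatives, we get
\[
s_j\,\frac{F'}{F}(x_j+s_j\sigma)\longrightarrow\psi(\sigma)
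\]
with the same uniformity. By \eqref{EQ_cayley}, $z_je^{2i\sigma/\nu}=z(\zeta)$ with
\[
\zeta=\cot\Big(\frac{\theta_j}2-\frac\sigma\nu\Big)=x_j+\frac{(1+x_j^2)\tan(\sigma/\nu)}{1-x_j\tan(\sigma/\nu)}=x_j+s_j\big(\sigma+o(1)\big).
\]
Since $\zeta^2+1=\nu s_j(1+o(1))$, assertion (iii) follows from \eqref{EQ_H}.
\end{proof}

\section{The proofs of Theorems \ref{TH_main} and \ref{TH_tail}}\label{SEC_proofs}

\begin{proof}[Proof of Theorem \ref{TH_main}]
Take $\delta=1/8$ and put $a:=\psi(i)/(2i)\neq0$. This number does not depend on $F_0$.

\Step1{There are $f\in\cC$ and an unbounded sequence of values of $\nu$ for which
\begin{equation}\label{EQ_points}
\big|H_f(e^{-2/\nu}z_j)-a\nu\big|\le|a|\nu/2\qquad\text{for all }j\in J^*_\nu .
\end{equation}}
Start with $F^{(0)}(\zeta)=i-\zeta$ and $\nu_0=1$. Suppose that $F^{(l-1)}\in\cR$ and $\nu_{l-1}$ have been chosen. Apply Theorem~\ref{TH_strips} with $F_0=F^{(l-1)}$, and let $F^{(l)}:=F_{\nu_l}$ with $\nu_l\ge2\nu_{l-1}$. Let $f_l$ be associated with $F^{(l)}$. By (i), and by (iii) with $\sigma=i$, we can take $\nu_l$ so large that
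\begin{align*}
|H_{f_l}(z)-H_{f_{l-1}}(z)|&\le2^{-l}&&\text{for }|z|\le e^{-2/\nu_{l-1}},\\
|H_{f_l}(e^{-2/\nu_l}z_j)-a\nu_l|&\le|a|\nu_l/4&&\text{for }j\in J^*_{\nu_l}.
\end{align*}
Let $f\in\cC$ be a limit point of $(f_l)$. Then $|H_f-H_{f_l}|\le1$ on $|z|\le e^{-2/\nu_l}$. So \eqref{EQ_points} holds with $\nu=\nu_l$ for all large $l$.

In the remaining steps $\nu$ is a large member of this sequence and $r:=e^{-2/\nu}$, so that $1/\nu\le1-r\le2/\nu$.

\Step2{Assertion {\rm(A)} holds.}
The discs of radius $1/(2\nu)$ centred at the points $rz_j$, $j\in J_\nu^*$, are pairwise disjoint, because the centres are at least $c\nu^{-3/4}$ apart. They lie in an annulus of width $1/\nu$ and outer radius $r':=r+1/(2\nu)$. The function $|H_f|^p$ is subharmonic and $I_p(\cdot,f)$ is non-decreasing. Hence
\[
\sum_{j\in J^*_\nu}|H_f(rz_j)|^p\le C\nu^2\cdot\nu^{-1}I_p(r',f).
\]
By \eqref{EQ_points}, the left-hand side is at least $c_p\nu^p\log\nu$. Since $1-r'$ is comparable to $1/\nu$, this proves (A).

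\Step3{Assertions {\rm(B)} and {\rm(C)} hold.}
We use the classical fourth moment argument for lacunary sums \cite[Chapter~V]{Zy}. Let $E$ be the set of even elements of $J_\nu^*$. Its cardinality $N$ is comparable to $\log\nu$. Put $T_k:=\sum_{j\in E}z_j^k$. By \eqref{EQ_points},
\begin{equation}\label{EQ_pair}
2\sum_{k\ge1}k|\gamma_k|\,|T_k|\,r^k\ge\Big|\sum_{j\in E}\big(H_f(rz_j)-1\big)\Big|\ge cN\nu .
\end{equation}

We claim that $\sum_{k\ge1}|T_k|^4r^k\le C\nu N^2$. On expanding, we get one sum $\sum_kr^ke^{ik\varphi}$ for each quadruple in $E^4$, where $\varphi=\theta_{j_1}+\theta_{j_2}-\theta_{j_3}-\theta_{j_4}$. At most $2N^2$ quadruples have $(j_3,j_4)$ equal to a permutation of $(j_1,j_2)$, and each contributes at most $\nu$.

For any other quadruple, cancel the terms common to both signs, and let $\theta$ be the largest remaining term. Since $\theta_j\ge3\theta_{j+2}$ for large $j$, the terms of the opposite sign add up to at most $2\theta/3$. Therefore $\nu^{-3/4}/3\le\theta/3\le|\varphi|\le1$, and the quadruple contributes at most $C/|\varphi|\le C\nu^{3/4}$. As $N^4\nu^{3/4}=o(\nu)$, the claim follows.

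By H\"older's inequality, \eqref{EQ_two} and \eqref{EQ_pair},
\begin{align*}
cN\nu&\le\Big(\sum_kk|\gamma_k|r^k\Big)^{1/2}\Big(\sum_kk^2|\gamma_k|^2r^k\Big)^{1/4}\Big(\sum_k|T_k|^4r^k\Big)^{1/4}\\
&\le C\Big(\sum_kk|\gamma_k|r^k\Big)^{1/2}\nu^{1/2}N^{3/4}.
\end{align*}
Thus $\sum_kk|\gamma_k|r^k\ge c\nu\sqrt{\log\nu}$. If (C) failed, summation by parts would show that this sum is $o(\nu\sqrt{\log\nu})$. So (C) holds, and (B) follows from (C) by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH_tail}]
We prove the upper bound in $\cS$ and the lower bound in $\cC$.

\Step1{The upper bound.}
Let $T:=\log n$ and $r:=1-1/(Tn)$. Put $\rho:=(1-T/m)^{1/2}$ if $m>T$, and $\rho:=0$ otherwise. For large $n$ we have $\rho\le r$, and
\[
r^{2k}-\rho^{2k}\ge1-2/T-e^{-T}\qquad\text{for }m<k\le n .
\]
In both cases Lemma~\ref{LM_area} gives $A(r)-A(\rho)\le\log n-\frac34\log m+\frac74\log T$. Hence
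\[
\sum_{m<k\le n}k|\gamma_k|^2\le\log n-\tfrac34\log m+O(\log\log n)
\]
uniformly in $f\in\cS$.

\Step2{A lower bound for the logarithmic area.}
Consider a sequence of pairs $(m,n)$ with $n/m\to\infty$. Along a subsequence on which $m$ is bounded, the Koebe function, which belongs to $\cC$, gives the required lower bound. So we may assume that $m\to\infty$.

Fix $\delta\in(0,1/4)$ and $\varepsilon\in(0,1)$. By \eqref{EQ_psi}, there is a closed rectangle $Q\subset\UH$ with $\iint_Q|\psi|^2>(1-\varepsilon)\pi\log2$. Fix $T>1+2\max_Q\Im\sigma$, and put
\[
\nu:=T^2m,\qquad\rho:=e^{-1/(Tm)},\qquad r:=e^{-T/n}.
\]
Let $f\in\cC$ be associated with the function $\widetilde F_\nu$ of Theorem~\ref{TH_strips}, where $F_0(\zeta)=i-\zeta$. We estimate the integral in \eqref{EQ_area} over two kinds of subsets of the annulus $\{\rho<|z|<r\}$.

First consider the sets $W_j:=\{z_je^{2i\sigma/\nu}:\sigma\in Q\}$, $j\in J^*_\nu$. On $W_j$ we have $\log(1/|z|)=2\Im\sigma/\nu$, so eventually $W_j$ lies in the annulus. These sets are eventually disjoint, since $\theta_j-\theta_{j+1}\ge c\nu^{2\delta-1}$. By Theorem~\ref{TH_strips}\,(iii),
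\[
\iint_{W_j}\Big|\frac{f'}f\Big|^2=\iint_Q\Big|\frac2\nu H_f\big(z_je^{2i\sigma/\nu}\big)\Big|^2\ge(1-\varepsilon)\pi\log2
\]
for all $j\in J_\nu^*$ once $m$ is large. The number of these sets is $(1-4\delta)\log_2m+O(1)$.

Next consider the sector
\[
\Sigma:=\{\zeta:\ \varepsilon<\arg\zeta<\pi-\varepsilon,\ R\nu<|\zeta|<n/R\},
\]
where $R$ is a large constant depending on $\delta$, $\varepsilon$, $Q$ and $T$. By Theorem~\ref{TH_strips}\,(ii), on $\Sigma$ we have $\widetilde F_\nu(\zeta)=\zeta^2/(2\nu)+O(|\zeta|)$ and $\widetilde F_\nu'(\zeta)=\zeta/\nu+O(1)$. So $|\widetilde F_\nu'/\widetilde F_\nu|\ge(2-\varepsilon)/|\zeta|$ there, provided $R$ is large. Moreover, on $\Sigma$,
\[
\frac{\sin\varepsilon}{|\zeta|}\le\log\frac1{|z(\zeta)|}=\frac12\log\Big(1+\frac{4\Im\zeta}{|\zeta-i|^2}\Big)\le\frac3{|\zeta|}.
\]
We take $R$ so large that also $R\sin\varepsilon>T$ and $3/R<2\min_Q\Im\sigma$. Then $z(\Sigma)$ lies in the annulus and meets no $W_j$. By conformal invariance,
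\[
\iint_{z(\Sigma)}\Big|\frac{f'}f\Big|^2=\iint_\Sigma\Big|\frac{\widetilde F_\nu'}{\widetilde F_\nu}\Big|^2\ge(2-\varepsilon)^2(\pi-2\varepsilon)\log\frac n{R^2\nu}.
\]
Adding the two contributions in \eqref{EQ_area}, we get
\begin{multline}\label{EQ_low}
A(r)-A(\rho)\ge\frac{(1-4\delta)(1-\varepsilon)}4\log m\\
+\Big(1-\frac\varepsilon2\Big)^2\Big(1-\frac{2\varepsilon}\pi\Big)\log\frac nm-O(1).
\end{multline}

\Step3{The lower bound for the coefficients.}
We have $A(r)-A(\rho)=\sum_kk|\gamma_k|^2(r^{2k}-\rho^{2k})$. For $k\le m$ the weight $r^{2k}-\rho^{2k}$ is at most $1-\rho^{2m}\le2/T$. By \eqref{EQ_two}, these terms contribute at most $(8/T)\log2m$. For $k>n$ the weight is at most $e^{-T}r^k$. These terms contribute at most $e^{-T}A(\sqrt r)\le e^{-T}\log4n$. All other weights are at most $1$. Hence
\[
\sum_{m<k\le n}k|\gamma_k|^2\ge A(r)-A(\rho)-\Big(\frac8T+e^{-T}\Big)\log4n .
\]
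Since $\delta$ and $\varepsilon$ can be arbitrarily small and $T$ arbitrarily large, \eqref{EQ_low} gives the lower bound $\frac14\log m+\log\frac nm-o(\log n)$, as required.
\end{proof}

\section{The Danikas--Ruscheweyh transform}\label{SEC_DR}

Since $dh_f=z\,d\log f$, the transform acts on $\log f$ almost as a rigid motion wherever $z$ is almost constant. This happens deep inside a thin strip of $f(\D)$. Adjacent strips undergo slightly different motions, and if they first approach the origin and then recede from it, their images overlap. We choose infinitely many strips whose images have a common point.

\begin{proof}[Proof of Theorem \ref{TH_DR}]
Put $X:=20$ and
\[
w_*:=i-X,\qquad\Lambda:=\log(1+i)-\log w_*,\qquad V:=-\frac{2i(1+i)\Lambda}{X^2+1}.
\]
We have $\Im\Lambda>-3\pi/4$ and $-\Re\Lambda=\frac12\log\frac{401}2>2.6>3\pi/4$. Therefore
\[
\Im V=\frac{2(\Im\Lambda-\Re\Lambda)}{X^2+1}>0 .
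\]
Choose $\kappa>0$ so that $v_*:=V/\kappa$ has imaginary part $3\pi/2$. For small $\eta>0$ and $j\ge1$ let
\[
\xi_j:=X+\eta2^{-j},\qquad m_j:=\kappa\eta2^{-j},
\]
and define
\[
F(\zeta):=i-\zeta-\sum_{j\ge1}m_j\big(\log(\zeta-\xi_j)-\log(i-\xi_j)\big),\qquad\zeta\in\UH .
\]
Since $F'(\zeta)=-1+\sum_jm_j/(\xi_j-\zeta)$, we have $F\in\cF$. Let $f\in\cC$ be associated with $F$. As $\eta\to0$, $f(z)\to z/(1-z)$ locally uniformly. We show that $f$ has the required property for every sufficiently small $\eta$.

Below, $o(1)$ denotes a quantity tending to $0$ as $\eta\to0$, uniformly in $j\ge1$ and in $v$ with $|v-v_*|\le1$, and $o(m_j)$ means $m_j\,o(1)$.

\Step1{A formula for $h_f$ near $z(X)$.}
Let $U:=\{\zeta\in\UH:|\zeta-X|<1/2\}$. For $u\in U$ and small $\eta$ we have $\Im F(u)\ge\frac12-\pi\kappa\eta\ge\frac14$ and $|u-\xi_l|<1$ for all $l$. The logarithm is $4$-Lipschitz on $\{\Im w\ge1/4\}$, so
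\begin{equation}\label{EQ_logF}
|\log F(u)-\log w_*|\le4|u-X|+C\eta+4\sum_{l\ge1}m_l\log\frac1{|u-\xi_l|}.
\end{equation}
In particular, $|\log F(u)|\le C\big(1+\log(1/\Im u)\big)$. Hence the integral along a segment
\[
G(\zeta):=\int_{[X,\zeta]}\log F(u)\,z'(u)\,du,\qquad\zeta\in U,
\]
converges, and the integrals of the same form over small circular arcs about $X$ tend to $0$. By Cauchy's theorem, $G$ is a primitive of $z'\log F$ in $U$. The derivative of $h_f(z(\zeta))$ is $z(\zeta)F'(\zeta)/F(\zeta)$. Thus there is a constant $K$ such that
\begin{equation}\label{EQ_h}
h_f(z(\zeta))=z(\zeta)\log F(\zeta)-G(\zeta)+K,\qquad\zeta\in U .
\end{equation}
We set
\[
d:=1-\sum_{l\ge1}m_l\big(\pi-\arg(i-\xi_l)\big),\qquad w_0:=1+id,\qquad\omega:=z(X)\log w_0+K .
\]
Then $w_0=1+i+o(1)$, and $\omega$ does not depend on $j$.

\Step2{A coordinate in the $j$-th strip.}
The discs $B_j:=\{|\zeta-\xi_j|<\eta2^{-j-2}\}$ are pairwise disjoint. The function $F_j(\zeta):=F(\zeta)+m_j\log(\zeta-\xi_j)$ extends holomorphically from $B_j\cap\UH$ to $B_j$. There
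\[
|F_j'(\zeta)|\le1+\sum_{l\ne j}\frac{m_l}{|\zeta-\xi_l|}\le Cj .
\]
Let $a_j:=F_j(\xi_j)$. Since $|\xi_j-\xi_l|\ge\eta2^{-l-1}$ for $l\ne j$, we have $\Re a_j=-X+O\big(\eta\log\frac1\eta\big)$. The boundary value of $\arg(\zeta-\xi_l)$ at $\xi_j$ is $\pi$ for $l<j$ and $0$ for $l>j$. This gives
\[
\Im a_j=d+\pi\sum_{l\ge j}m_l=d+2\pi m_j .
\]
For $|v-v_*|\le1$ put
\[
s:=\exp\Big(\frac{a_j-w_0}{m_j}-v\Big),\qquad\zeta_j(v):=\xi_j+s .
\]
The exponent has imaginary part $2\pi-\Im v\in(0,\pi)$. So $s\in\UH$, and the exponent equals $\log s$. For small $\eta$ we have $|s|\le Ce^{-1/m_j}$, and $j\le C/m_j$. Hence $j|s|=o(m_j)$ and $\zeta_j(v)\in B_j\cap U$. Finally,
\begin{equation}\label{EQ_Fv}
F(\zeta_j(v))=F_j(\zeta_j(v))-m_j\log s=w_0+m_jv+o(m_j).
\end{equation}

\Step3{For $\zeta=\zeta_j(v)$ we have $G(\zeta)=\big(z(\zeta)-z(X)\big)\log w_*+o(m_j)$.}
The segment $[X,\zeta]$ has length $\Delta=\eta2^{-j}(1+o(1))$, which is comparable to $m_j$. It therefore suffices to show that the right-hand side of \eqref{EQ_logF} has mean value $o(1)$ on this segment.

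For $l<j$ we have $|u-\xi_l|\ge\eta2^{-l-2}$ on the segment. These terms contribute $O\big(\eta\log\frac1\eta\big)$. For any point $\xi$, the mean of $\log(1/|u-\xi|)$ over a segment of length $\Delta$ is at most $1+\log(2/\Delta)$, the extreme case being the midpoint. So the terms with $l\ge j$ contribute at most $8m_j\big(1+\log(2/\Delta)\big)=o(1)$. The remaining terms in \eqref{EQ_logF} are $O(\eta)$.

\Step4{The value $\omega$ is taken in every strip.}
By \eqref{EQ_h} and Step 3, for $\zeta=\zeta_j(v)$,
\begin{multline*}
h_f(z(\zeta))-\omega=z(\zeta)\big(\log F(\zeta)-\log w_0\big)\\
+\big(z(\zeta)-z(X)\big)\big(\log w_0-\log w_*\big)+o(m_j).
\end{multline*}
By \eqref{EQ_Fv} and \eqref{EQ_cayley},
\begin{gather*}
\log F(\zeta)-\log w_0=\frac{m_jv}{1+i}+o(m_j),\\
z(\zeta)-z(X)=\frac{2i\,z(X)}{X^2+1}\,\frac{m_j}\kappa+o(m_j).
\end{gather*}
Also $\log w_0-\log w_*=\Lambda+o(1)$. It follows that
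\[
\frac{1+i}{m_j\,z(X)}\Big(h_f\big(z(\zeta_j(v))\big)-\omega\Big)=v+\frac{2i(1+i)\Lambda}{\kappa(X^2+1)}+o(1)=v-v_*+o(1).
\]
Fix $\eta$ so small that the last error has modulus less than $1$ for all $j$ and all $|v-v_*|\le1$. The left-hand side is holomorphic in a neighbourhood of this closed disc. By Rouch\'e's theorem it has a zero $v_j$ in the disc, for every $j\ge1$. The points $\zeta_j(v_j)\in B_j$ are distinct, so $h_f$ takes the value $\omega$ infinitely often.
\end{proof}

\section{Examples and remarks}\label{SEC_rem}

The failure of the Danikas--Ruscheweyh conjecture does not depend on unboundedness or on irregular boundary behaviour.

\begin{corollary}
For every $N$ there is a close-to-convex polynomial $P\in\cS$ such that $h_P$ takes some value at least $N$ times in $\D$.
\end{corollary}

\begin{proof}
Let $f$ and $\omega$ be as in Section~\ref{SEC_DR}. Choose $r<1$ so that $h_f=\omega$ at $N$ distinct points of $\{|z|<r\}$. Put $g(z):=f(rz)/r$, so that $h_g(z)=h_f(rz)/r$. Since $\Im F'>0$, there is a real $\alpha$ with $\Re\big(e^{i\alpha}(1-rz)^2g'(z)\big)>0$ on $\overline\D$. The Taylor polynomials $P$ of $g$ of high degree satisfy the same inequality. They are therefore close-to-convex with respect to the starlike function $z/(1-rz)^2$. Their transforms converge to $h_g$ locally uniformly, and Hurwitz's theorem completes the proof.
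\end{proof}

\begin{remark}
The upper limit in Theorem~\ref{TH_main}\,(A) cannot be replaced by a lower limit. Indeed, for every $f\in\cS$, Lemma~\ref{LM_area} gives
\[
\int_0^R\big(I_2(r,f)-1\big)\frac{dr}r=2A(R)\le2\log\frac1{1-R}.
\]
Hence $\liminf_{r\to1}(1-r)I_2(r,f)\le2$, and by \eqref{EQ_dist} also $\liminf_{r\to1}(1-r)^{p-1}I_p(r,f)<\infty$ for $p\ge2$.
\end{remark}

\begin{remark}
Theorem~\ref{TH_main} determines the order in \eqref{EQ_Bier} but not the best constant. That constant depends on how the sum in Theorem~\ref{TH_tail} can be distributed among indices of comparable size, which the theorem does not describe.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} V. Allu, {\sl Asymptotic bounds for logarithmic coefficients of close-to-convex functions}, preprint, arXiv:2612.50356.

\bibitem{Bi} M. Biernacki, {\sl Sur les fonctions en moyenne multivalentes}, Bull. Sci. Math. (2) {\bf 70} (1946), 51--76.

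\bibitem{dB} L. de Branges, {\sl A proof of the Bieberbach conjecture}, Acta Math. {\bf 154} (1985), 137--152.

\bibitem{CD} M. D. Contreras, S. D\'iaz-Madrigal, {\sl Analytic flows on the unit disk: angular derivatives and boundary fixed points}, Pacific J. Math. {\bf 222} (2005), 253--286.

\bibitem{DR} N. Danikas, St. Ruscheweyh, {\sl Semi-convex hulls of analytic functions in the unit disk}, Analysis (Munich) {\bf 19} (1999), 309--318.

\bibitem{Du} P. L. Duren, {\sl Univalent Functions}, Springer-Verlag, New York, 1983.

\bibitem{DL} P. L. Duren, Y. J. Leung, {\sl Logarithmic coefficients of univalent functions}, J. Analyse Math. {\bf 36} (1979), 36--43.

\bibitem{Gi} D. Girela, {\sl Logarithmic coefficients of univalent functions}, Ann. Acad. Sci. Fenn. Math. {\bf 25} (2000), 337--350.

\bibitem{Ha} W. K. Hayman, {\sl The logarithmic derivative of multivalent functions}, Michigan Math. J. {\bf 27} (1980), 149--179.

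\bibitem{Mi} I. M. Milin, {\sl Univalent Functions and Orthonormal Systems}, Amer. Math. Soc., Providence, RI, 1977.

\bibitem{PS} S. Ponnusamy, T. Sugawa, {\sl Sharp inequalities for logarithmic coefficients and their applications}, arXiv:1903.09974.

\bibitem{Ro} O. Roth, {\sl A sharp inequality for the logarithmic coefficients of univalent functions}, Proc. Amer. Math. Soc. {\bf 135} (2007), 2051--2054.

\bibitem{Zy} A. Zygmund, {\sl Trigonometric Series}, Vol.~I, 2nd ed., Cambridge Univ. Press, 1959.

\end{thebibliography}
\end{document}
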